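\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Sinf}{\mathfrak{S}_{\infty}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

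\title{Radon models for spatial actions\\ beyond locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoareau and Le Maître proved that every Borel action of a locally compact Polish group preserving a $\sigma$-finite measure is spatially isomorphic to a continuous action on a locally compact Polish space with a Radon measure. We extend this theorem, along with Mackey's uniqueness theorem for point realizations, to all isometry groups of locally compact separable metric spaces which do not involve $\Sinf$. Among such isometry groups, these are exactly the ones whose closed subgroups all satisfy either theorem. For an arbitrary Polish group, we characterize the actions which have a Radon model, and we show that every infinite-dimensional separable Banach space has an action with none. Finally, we construct a Lévy group with a free ergodic Borel action preserving an infinite $\sigma$-finite measure, which answers a question of Glasner, Tsirelson and Weiss.
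\end{abstract}

{\small\noindent\textbf{MSC-classification:} \textbf{Primary}: 22F10; 37A15; 37A40. \textbf{Secondary}: 03E15; 54H11.}

\tableofcontents

\section{Introduction}

The familiar infinite invariant measures, such as the Lebesgue measure on $\R^n$ or the Liouville measure of a surface of infinite area, are infinite only because the ambient space is large: each point has a neighborhood of finite measure. Ergodic theory forgets the topology, and one would like to know when it can be recovered. This paper is about how the answer depends on the acting group.

Let us fix some terminology. A \textbf{spatial action} of a Polish group $G$ is a Borel action on a standard Borel space $X$ equipped with a $\sigma$-finite Borel measure $\lambda$. It will always be either measure-preserving or \textbf{nonsingular}, the latter meaning that it preserves the null sets. Two measure-preserving spatial actions are \textbf{spatially isomorphic} if, after removing an invariant null Borel set from each, they are conjugate through a measure-preserving Borel bijection. A \textbf{Radon embedding} of a measure-preserving spatial action is an equivariant Borel injection $\Phi$ of the whole of $X$ into a locally compact Polish space carrying a continuous $G$-action, such that $\Phi_*\lambda$ is Radon. It is in particular a spatial isomorphism with a continuous action preserving a Radon measure.

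The main theorem of Hoareau and Le Maître \cite[Cor.~4.4 and Thm.~5.4]{HLM} states that Radon embeddings always exist when $G$ is locally compact. They also show that this fails for the group $\Sinf$ of all permutations of $\N$, and they ask what happens for other non locally compact groups \cite[Question~1]{HLM}.

The natural class to examine first consists of the isometry groups of locally compact separable metric spaces. It contains $\Sinf$ and all locally compact Polish groups, and it is stable under countable products and closed subgroups. Our main result is that in this class, $\Sinf$ is the only source of counterexamples. Recall that $G$ \textbf{involves} $\Sinf$ if some closed subgroup of $G$ admits a continuous homomorphism onto $\Sinf$.

\begin{thmi}[see Thm.~\ref{thm: radon}]\label{thmi: main}
Let $G$ be the isometry group of a locally compact separable metric space, and suppose that $G$ does not involve $\Sinf$. Then every measure-preserving spatial $G$-action has a Radon embedding. In particular, it is spatially isomorphic to a continuous action on a locally compact Polish space with an invariant Radon measure.
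\end{thmi}

A group with a complete left-invariant metric does not involve $\Sinf$, because this property passes to closed subgroups and quotients \cite{Gao} and fails for $\Sinf$. So Theorem~\ref{thmi: main} covers all closed subgroups of countable products of locally compact Polish groups, such as $\R^\N$ and $\Z^\N$. It also covers wreath products such as $\R^\Z\rtimes\Z$, and all closed subgroups of $\Sinf$ with a complete left-invariant metric. It even applies to some groups with no such metric, for instance the automorphism group of Knight's model (see \cite[Sec.~2.3]{Allison}).

For isometry groups as above, Radon models were previously known to exist up to \emph{boolean} isomorphism, where the equivariance equation may fail on a null set depending on the group element (see \cite[Thm.~4.7]{HLM}, which extends \cite{GW,KS}). For locally compact groups, Mackey's uniqueness theorem \cite[Thm.~2]{Mackey} turns boolean isomorphisms into spatial ones. We extend that theorem as well, and we show that our hypothesis is optimal in the following sense.

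\begin{thmi}[see Sec.~\ref{sec: dichotomy}]\label{thmi: dichotomy}
Let $G$ be the isometry group of a locally compact separable metric space. The following are equivalent:
\begin{enumerate}[(1)]
\item $G$ does not involve $\Sinf$;
\item every measure-preserving spatial action of a closed subgroup of $G$ has a Radon embedding;
\item every boolean isomorphism between nonsingular spatial actions of a closed subgroup of $G$ agrees almost everywhere with a spatial isomorphism.
\end{enumerate}
\end{thmi}

The main difficulty is to show that an almost invariant set agrees almost everywhere with an invariant one. A classical example of Kolmogorov shows that this is false for $\Sinf$ (see \cite{GH}). We prove that any failure produces a closed subgroup surjecting onto $\Sinf$. To do so, we extract from the Koopman representation a preorder on subgroups which behaves like one of Allison's disjointifying closure operators \cite{Allison}.

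Since Theorem~\ref{thmi: dichotomy} concerns all closed subgroups at once, it leaves the following open.

\begin{question}
Among the isometry groups of locally compact separable metric spaces which involve $\Sinf$, which ones themselves have a measure-preserving spatial action without a Radon embedding?
\end{question}

We next turn to arbitrary Polish groups. Call a Borel set $A\subseteq X$ \textbf{tame} if $\lambda(VA)<+\infty$ for some open neighborhood $V$ of the identity. Note that $VA$ is analytic, hence measurable. The following criterion, which we use to prove Theorem~\ref{thmi: main}, answers \cite[Question~2]{HLM} and the question in \cite[Rem.~5.2]{HLM}.

\begin{thmi}[see Sec.~\ref{sec: criterion}]\label{thmi: criterion}
For a measure-preserving spatial action of a Polish group $G$ on $(X,\lambda)$, the following are equivalent:
\begin{enumerate}[(i)]
\item countably many tame sets cover $X$ up to a null set;
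\item the action has a Radon embedding;
\item the Borel structure of $X$ comes from a Polish topology for which the action is continuous and $\lambda$ is locally finite;
\item the action is spatially isomorphic to a continuous action on a Polish space with a locally finite measure.
\end{enumerate}
\end{thmi}

The only obstruction found in \cite{HLM} is that the sets $Vx$, for $x\in X$, may have infinite measure. There are others, even for abelian groups. As these never involve $\Sinf$, the first hypothesis of Theorem~\ref{thmi: main} cannot be dropped either.

\begin{thmi}[see Thm.~\ref{thm: banach}]\label{thmi: banach}
Every infinite-dimensional separable Banach space has a measure-preserving spatial action whose orbits are all null and which has no Radon embedding.
\end{thmi}

Finally, we consider Lévy groups. Glasner, Tsirelson and Weiss proved that their probability measure-preserving spatial actions are trivial, and asked whether they can have nontrivial nonsingular ones \cite[Thm.~1.1 and Question~1.2]{GTW}. Avraham-Re'em and Roy proved triviality for continuous actions on Polish spaces preserving a locally finite measure \cite[Thm.~5]{AR}. Another proof is given in \cite[Thm.~6.9]{HLM}, where the case of general $\sigma$-finite invariant measures is left open. More recently, Avraham-Re'em and Peterzil \cite{AP} proved triviality for all nonsingular spatial actions of locally Wasserstein groups, a class containing most of the standard Lévy groups. We show that these results do not extend to all spatial actions of all Lévy groups.

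\begin{thmi}[see Thm.~\ref{thm: levy}]\label{thmi: levy}
There is a discrete subgroup $\Lambda$ of $\ell^2$ such that $\ell^2/\Lambda$ is a Lévy group and has a free ergodic spatial action preserving an atomless infinite $\sigma$-finite measure.
\end{thmi}

\section{Preliminaries}

\subsection{Spatial and boolean isomorphisms}

For Borel sets and functions, \textbf{invariant} always means invariant at every point. They are \textbf{almost invariant} if each group element preserves them up to a null set. In the same way, a Borel map $\Phi$ is \textbf{almost equivariant} if for each $g\in G$ we have $\Phi(gx)=g\Phi(x)$ for almost all $x$.

A \textbf{boolean isomorphism} between nonsingular spatial actions is an almost equivariant Borel bijection between conull Borel sets which identifies the two measure classes. It is a \textbf{spatial isomorphism} if the two sets are invariant and the bijection is equivariant. For isomorphisms of measure-preserving actions, we require the measures themselves to be identified.

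We will use the following results of Becker and Kechris.

\begin{thm}[{\cite[Thm.~2.6.6 and Thm.~5.1.5]{BK}}]\label{thm: BK}
Let $G$ be a Polish group.
\begin{enumerate}[(a)]
\item Every standard Borel $G$-space has an equivariant Borel injection into a compact metrizable space with a continuous $G$-action.
\item If $G$ acts continuously on a Polish space $Y$ and $X\subseteq Y$ is Borel and invariant, there is a finer Polish topology on $Y$, with the same Borel sets, for which $X$ is open and the action is still continuous.
\end{enumerate}
\end{thm}

A Borel measure is \textbf{locally finite} if each point has a neighborhood of finite measure. On a locally compact Polish space, this is the same as being Radon \cite[Sec.~2.4]{HLM}.

\subsection{Actions on function spaces}

All functions are real-valued. A bounded Borel function $f$ on a Borel $G$-space is \textbf{$G$-continuous} if $\sup_x\abs{f(gx)-f(x)}\to0$ as $g\to e$, where the supremum is over \emph{all} points. For a continuous action on a compact space, every continuous function is $G$-continuous.

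A nonsingular spatial action has a Koopman representation on $\LL^2(X,\lambda)$, given by
\[
\pi(g)\xi=\Big(\frac{dg_*\lambda}{d\lambda}\Big)^{1/2}\,\xi\circ g\inv .
\]
It is a Borel homomorphism into the orthogonal group, hence it is strongly continuous \cite[Thm.~9.10]{Kechris}. For a subgroup $H\leq G$, let $P_H$ be the orthogonal projection onto the $H$-fixed vectors. We recall the Alaoglu--Birkhoff theorem:
\begin{equation}\label{eq: AB}
P_H\xi\in\overline{\operatorname{conv}}\,\{\pi(h)\xi\colon h\in H\}.
\end{equation}
Indeed, the element of minimal norm of this convex set is $H$-fixed, and $P_H$ is constant on the set.

\subsection{Isometry groups of locally compact separable spaces}

Let $\mathcal C$ be the class of Polish groups isomorphic to the isometry group of a locally compact separable metric space. It is stable under closed subgroups \cite[Thm.~6.3]{GK}. Kwiatkowska and Solecki \cite[Thm.~1.2]{KS} proved that $G\in\mathcal C$ if and only if every neighborhood of the identity contains a closed subgroup $H$ such that the normalizer $N(H)$ is open and $G/H$ is locally compact. We need a family of such subgroups which is stable under intersections.

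\begin{defi}
A closed subgroup $H\leq G$ is \textbf{co-Lie} if $N(H)$ is open and $N(H)/H$ is a Lie group, possibly disconnected or discrete. We denote by $\HH$ the set of co-Lie subgroups. It contains $G$, and $G$ acts on it by $g\cdot H=gHg\inv$, with countable orbits.
\end{defi}

\begin{lem}\label{lem: coLie}
Let $G\in\mathcal C$. Then $\HH$ is stable under finite intersections, and it contains a decreasing sequence $(H_n)$ such that every neighborhood of the identity contains some $H_n$.
\end{lem}

\begin{proof}
Let $W$ be a neighborhood of the identity, and let $H'\subseteq W$ be given by the Kwiatkowska--Solecki theorem. The group $N(H')/H'$ is locally compact. By the Gleason--Yamabe theorem \cite[Thm.~1.1.13]{Tao}, it has an open subgroup $O/H'$ with a compact normal subgroup $H/H'$, contained in the image of $W\cap N(H')$, such that $O/H$ is a Lie group. Then $H$ is co-Lie and $H\subseteq W^2$. So there are arbitrarily small co-Lie subgroups.

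Now let $A,B\in\HH$. Since Lie groups have no small subgroups, every small enough subgroup of $G$ lies in $A\cap B$. We can thus pick $H\in\HH$ inside $A\cap B$. The open subgroup $O=N(A)\cap N(B)\cap N(H)$ normalizes $A\cap B$. Its image in $N(A\cap B)/(A\cap B)$ is open and is a quotient of the Lie group $O/H$, so $A\cap B\in\HH$. The sequence $(H_n)$ is obtained by taking finite intersections of small co-Lie subgroups.
\end{proof}

If $H\in\HH$ and $u$ is an $H$-invariant Borel function on a Borel $G$-space, then for $g\in N(H)$ the number $u(gx)$ only depends on $x$ and on the coset $q=gH=Hg$. We denote it by $u(qx)$, and we use the same convention for $H$-invariant sets. This is a Borel function of $(q,x)$, since $N(H)\to N(H)/H$ has a Borel section.

\section{Tame sets and Radon embeddings}\label{sec: criterion}

In this section we prove Theorem~\ref{thmi: criterion}. The tools are category quantifiers and spaces of Lipschitz functions, both classical in the construction of universal $G$-spaces. The argument for (ii)$\Rightarrow$(iii) is due to Avraham-Re'em, see \cite[Cor.~5.5]{HLM}.

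\begin{proof}[Proof of Theorem~\ref{thmi: criterion}]
Assume (ii), identify $X$ with its image, and apply Theorem~\ref{thm: BK}(b). Local finiteness survives refining the topology and passing to an open subset, so (iii) holds. Clearly (iii) implies (iv). For a continuous action on a Polish space with a locally finite measure, every point has a tame open neighborhood, and countably many of these cover the space. Since (i) is preserved by spatial isomorphisms, (iv) implies (i).

It remains to prove that (i) implies (ii). Fix a compatible right-invariant metric $d$ on $G$, and put $\abs g=d(g,e)$ and $V_r=\{g\colon\abs g<r\}$. Note that $\abs{g\inv}=\abs g$ and $\abs{gh}\leq\abs g+\abs h$.

\paragraph{Step 1. From tame sets to Lipschitz functions.}
Given a tame set $A$, we build a Borel function $f:X\to[0,1]$ which is positive on $A$ and satisfies
\begin{equation}\label{eq: lip}
\lambda(\{f>0\})<+\infty,\qquad \abs{f(hx)-f(x)}\leq\abs h\quad\text{for all }h\in G,\ x\in X.
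\end{equation}
Choose $r\in(0,1]$ and a Borel set $B\supseteq V_{2r}A$ of finite measure. The analytic sets $V_rA$ and $V_r(X\setminus B)$ are disjoint. By Lusin's separation theorem, there is a Borel set $D$ such that $V_rA\subseteq D$ and $V_rD\subseteq B$. With the convention $\sup\emptyset=0$, let
\[
f(x)=\sup\{s\in\Q\cap(0,r]\colon gx\in D\text{ for comeagerly many }g\in V_s\}.
\]
This function is Borel by \cite[Thm.~16.1]{Kechris}. It equals $r$ on $A$ and vanishes outside $B$. If $0<s'<s-\abs h$, then $V_{s'}h$ is an open subset of $V_s$. Therefore $f(hx)\geq f(x)-\abs h$, and \eqref{eq: lip} follows by symmetry.

\paragraph{Step 2. Building the embedding.}
Apply Step 1 to tame sets $(A_n)_{n\geq1}$ with conull union, to obtain functions $(f_n)_{n\geq 1}$. The set of all $x$ such that $f_n(gx)=0$ for every $n\geq1$ and $g\in G$ is invariant and null. It is Borel, since by \eqref{eq: lip} we may let $g$ range over a countable dense set. Its indicator function $f_0$ also satisfies \eqref{eq: lip}.

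Let $\mathcal L$ be the space of $1$-Lipschitz maps $(G,d)\to[0,1]$, which is compact metrizable for pointwise convergence. The formula $(g\varphi)(h)=\varphi(hg)$ defines a continuous action on $\mathcal L$ fixing $0$. Let $\iota:X\to K$ be given by Theorem~\ref{thm: BK}(a). Then $Y=K\times(\mathcal L^\N\setminus\{0\})$ is a locally compact Polish space with a continuous action, and
\[
\Phi(x)=\big(\iota(x),\,(h\mapsto f_n(hx))_{n\geq0}\big)
\]
is an equivariant Borel injection, with values in $Y$ thanks to $f_0$. The open sets $\{(y,(\varphi_k)_k)\colon\varphi_n(h)>0\}$, for $n\geq 0$ and $h\in G$, cover $Y$. Their preimages $h\inv\{f_n>0\}$ have finite measure, so $\Phi_*\lambda$ is locally finite, hence Radon.
\end{proof}

\section{Almost invariant sets and involvement of \texorpdfstring{$\Sinf$}{S-infinity}}

Throughout this section, $G$ belongs to $\mathcal C$ and $(H_n)$ is as in Lemma~\ref{lem: coLie}. Our aim is the following result.

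\begin{thm}\label{thm: strict}
Suppose that $G\in\mathcal C$ does not involve $\Sinf$. Then in every nonsingular spatial $G$-action, every almost invariant Borel set agrees up to a null set with an invariant Borel set.
\end{thm}

Statements of this kind pass from sets to functions. If each set $\{f>t\}$, for $t\in\Q$, agrees almost everywhere with an invariant Borel set $A_t$, then $f$ agrees almost everywhere with the invariant function $x\mapsto\sup\{t\colon x\in A_t\}$, redefined to be $0$ where it is infinite.

\subsection{Invariant hulls}

We first record what Haar measure gives.

\begin{lem}\label{lem: hull}
Consider a nonsingular spatial $G$-action on $(X,\lambda)$. Let $L\leq H$ be co-Lie subgroups and let $A$ be an $L$-invariant Borel set. There is an $H$-invariant Borel set $[A]_H$ which is, up to null sets, the smallest almost $H$-invariant set containing $A$. In particular, if $A$ is almost $H$-invariant, then $A=[A]_H$ up to a null set.
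\end{lem}

\begin{proof}
Let $O=H\cap N(L)$. Then $O/L$ is a closed subgroup of $N(L)/L$, so it has a left Haar measure $m$. Put
\[
A'=\{x\in X\colon m(\{q\in O/L\colon qx\in A\})>0\},\qquad [A]_H=\bigcup_{h\in H}hA'.
\]
The set $A'$ is Borel, and it is $O$-invariant because right translations preserve $m$-null sets. As $O$ has countable index in $H$, the $H$-invariant set $[A]_H$ is a countable union of Borel sets.

The set $D=A\setminus A'$ is $L$-invariant. For every $x$, the set $\{q\colon qx\in D\}$ is $m$-null: it is empty if $x\in A'$, and null by the definition of $A'$ otherwise. By Fubini's theorem and nonsingularity, $\lambda(D)=0$. So $[A]_H$ contains $A$ up to a null set.

Finally, let $B$ be almost $H$-invariant and contain $A$ up to a null set. Then $q\inv A\setminus B$ is null for every $q\in O/L$. By Fubini's theorem $A'\setminus B$ is null, and hence so is $[A]_H\setminus B$.
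\end{proof}

\subsection{A criterion for involving \texorpdfstring{$\Sinf$}{S-infinity}}

Allison \cite{Allison} proved that the automorphism group of a countable structure involves $\Sinf$ exactly when the structure has a nontrivial disjointifying closure operator. His proof refines a coloring argument of Hjorth and of Baldwin, Friedman, Koerwien and Laskowski. This subsection adapts one direction of his theorem, and its proof, to the class $\mathcal C$. We give full details, since our groups need not be non-archimedean.

In the following definition, one may think of subgroups as stabilizers of finite tuples, and read $H\preceq C$ as ``the tuple of $H$ lies in the closure of the tuple of $C$''.

\begin{defi}
A conjugation-invariant preorder $\preceq$ on $\HH$ is \textbf{disjointifying} if the following hold.
\begin{enumerate}[(D1)]
\item If $C\leq H$ then $H\preceq C$. If $H\preceq C$ and $L\preceq C$ then $H\cap L\preceq C$.
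\item If $H\npreceq C$, then for every $B\in\HH$ there is $g\in C$ such that $g\cdot H\npreceq B$.
\item If $H\npreceq C$, then there is $g\in C$ such that $g\cdot H\npreceq C\cap H$ and $H\npreceq C\cap g\cdot H$.
\end{enumerate}
\end{defi}

We will freely use two consequences of (D1). If $H\preceq B$ and $B'\leq B$, then $H\preceq B'$. If $H\preceq B$ and $B\leq C$, then $C\cap H\preceq B$. Also, replacing $g$ by its inverse, the conclusion of (D2) can be written as $H\npreceq g\cdot B$.

\begin{lem}\label{lem: separation}
Let $\preceq$ be disjointifying, let $A,B,C\in\HH$, and let $E,F$ be finite subsets of $\{H\in\HH\colon H\npreceq C\}$. There is $g\in C$ such that
\[
H\npreceq g\cdot B\ \text{ for all }H\in E,\qquad g\cdot L\npreceq A\ \text{ for all }L\in F.
\]
\end{lem}

\begin{proof}
We use induction on $\abs E+\abs F$, for all $A,B,C$ at once. Intersecting with $C$, we may assume that $A,B\leq C$. The statement is symmetric under exchanging $(E,A)$ with $(F,B)$ and inverting $g$. When $\abs E+\abs F\leq1$ it follows from (D2), so two cases remain.

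\paragraph{Case 1. $E=\{H\}$ and $F=\{L\}$.}
We first find $g_0\in C$ such that $L'=g_0\cdot L$ satisfies
\begin{equation}\label{eq: indep}
H\npreceq C\cap L'\qquad\text{and}\qquad L'\npreceq C\cap H.
\end{equation}
If $g_0=e$ does not work, we may assume by symmetry that $H\preceq C\cap L$. By (D3) there is $h\in C$ such that $H'=h\cdot H$ satisfies $H'\npreceq C\cap H$ and $H\npreceq C\cap H'$. By (D2) there is $k\in C\cap H'$ such that $H\npreceq k\cdot(C\cap h\cdot L)$. Taking $g_0=kh$ gives the first half of \eqref{eq: indep}. Conjugating $H\preceq C\cap L$ by $g_0$, we get $H'\preceq C\cap L'$. If we had $L'\preceq C\cap H$, then $H'\preceq C\cap L'\preceq C\cap H$, which is false. This proves \eqref{eq: indep}.

Now (D2) yields $g_1\in C\cap L'$ with $H\npreceq g_1g_0\cdot B$, and $g_2\in C\cap H$ with $g_2\cdot L'\npreceq A$. Since $g_1\cdot L'=L'$ and $g_2\cdot H=H$, the element $g=g_2g_1g_0$ works.

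\paragraph{Case 2. $\abs E\geq2$.}
Choose $H\in E$ such that $C\cap H$ is $\preceq$-minimal among the groups $C\cap H'$ for $H'\in E$. Let $E_0=\{H'\in E\colon H'\preceq C\cap H\}$. Then $H\in E_0$, and by minimality $H\preceq C\cap H'$ for all $H'\in E_0$.

The induction hypothesis for $\{H\}$ and $F$ gives $g_1\in C$ such that $H\npreceq g_1\cdot B$ and $g_1\cdot L\npreceq C\cap H$ for all $L\in F$. We apply it again, with $C\cap H$ in place of $C$, to the sets $E\setminus E_0$ and $g_1\cdot F$ and the groups $A$ and $g_1\cdot B$. This gives $g_2\in C\cap H$ such that $g=g_2g_1$ has the required property for $E\setminus E_0$ and $F$. Since $g_2\cdot H=H$, we still have $H\npreceq g\cdot B$. Finally, if some $H'\in E_0$ satisfied $H'\preceq g\cdot B$, we would get $H\preceq C\cap H'\preceq g\cdot B$, a contradiction.
\end{proof}

\begin{prop}\label{prop: involve}
If $\preceq$ is disjointifying and $H_*\npreceq G$ for some $H_*\in\HH$, then $G$ involves $\Sinf$.
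\end{prop}

\begin{proof}
Let $\Omega$ be the conjugacy class of $H_*$, a countable discrete set on which $G$ acts continuously. We will color a part of $\Omega$ so that every permutation of the colors is induced by an element of $G$.

\paragraph{Step 1. Finite colorings and their amalgamation.}
Let $\HH_0$ be the countable set of finite intersections of conjugates of $G$, $H_*$ and the $H_n$. A \emph{condition} is a pair $p=(C_p,c_p)$, where $C_p\in\HH_0$ and $c_p$ is a map from a finite set $D_p\subseteq\Omega$ to $\N$, such that $C_p\leq H$ for all $H\in D_p$. We say that $q$ \emph{extends} $p$ if
\[
C_q\leq C_p,\qquad c_q\supseteq c_p,\qquad\text{and}\qquad H\npreceq C_p\ \text{ for all }H\in D_q\setminus D_p.
\]
This is a partial order on a countable set. The group $G\times\Sinf$ acts on it by automorphisms: the condition $(g,\sigma)p$ has group $g\cdot C_p$ and coloring $g\cdot H\mapsto\sigma(c_p(H))$. We write $gp$ for $(g,\mathrm{id})p$. Observe that $gp=p$ when $g\in C_p$.

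We claim that \emph{if $q$ and $r$ extend $p$, there is $g\in C_p$ such that $q$ and $gr$ have a common extension.} Let $g$ be given by Lemma~\ref{lem: separation} for $A=C_q$, $B=C_r$, $C=C_p$, $E=D_q\setminus D_p$ and $F=D_r\setminus D_p$. Every $H\in D_q$ satisfies $H\preceq C_q$, so $g\cdot F$ is disjoint from $D_q$. Hence $(C_q\cap g\cdot C_r,\ c_q\cup c_{gr})$ is a condition, and it extends both $q$ and $gr$ by the choice of $g$.

\paragraph{Step 2. A generic coloring.}
There is a sequence of conditions $(p_n)$, starting from $p_0=(G,\emptyset)$ and with $p_{n+1}$ extending $p_n$, such that:
\begin{enumerate}[(a)]
\item every $H_k$ contains some $C_{p_n}$;
\item every $i\in\N$ is a value of some $c_{p_n}$;
\item whenever $r$ extends $p_n$, there are $g\in C_{p_n}$ and $m$ such that $p_m$ extends $gr$.
\end{enumerate}
Indeed, there are countably many requirements, so by bookkeeping it suffices to meet any one of them by extending the last condition $p$ constructed so far. For (a), intersect $C_p$ with $H_k$. For (b), use (D2) and $H_*\npreceq G$ to find $H\in\Omega$ with $H\npreceq C_p$, give it the color $i$, and intersect $C_p$ with $H$. For (c), use Step 1.

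Let $I$ be the set of conditions which are extended by some $p_n$. Then:
\begin{equation}\label{eq: ext}
\text{if $s\in I$ and $r$ extends $s$, there is $h\in C_s$ such that $hr\in I$.}
\end{equation}
To see this, let $p_n$ extend $s$. Step 1 gives $g\in C_s$ and a common extension $t$ of $p_n$ and $gr$. By (c) there is $g'\in C_{p_n}\leq C_s$ with $g't\in I$, and $h=g'g$ works. Note that $hr$ still extends $s$.

Let $c=\bigcup_nc_{p_n}$, a map from a subset of $\Omega$ onto $\N$. The elements of $G$ which preserve both the domain of $c$ and the relation of having the same color form a closed subgroup $G'$. The formula $\theta(g)(c(H))=c(g\cdot H)$ defines a continuous homomorphism $\theta:G'\to\Sinf$.

\paragraph{Step 3. Surjectivity of $\theta$.}
Fix $\sigma\in\Sinf$. We build two chains $(s_k)$ and $(t_k)$ in $I$ and elements $g_k\in G$ such that $(g_k,\sigma)s_k=t_k$, starting with $s_0=t_0=p_0$ and $g_0=e$.
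\begin{itemize}
\item For even $k$, let $s_{k+1}$ be some $p_n$ extending $s_k$, with $n\geq k$. Then $(g_k,\sigma)s_{k+1}$ extends $t_k$. By \eqref{eq: ext} there is $h\in C_{t_k}$ such that $t_{k+1}=(hg_k,\sigma)s_{k+1}$ is in $I$. Put $g_{k+1}=hg_k$.
\item For odd $k$, let $t_{k+1}$ be some $p_n$ extending $t_k$, with $n\geq k$. By \eqref{eq: ext} there is $h\in C_{s_k}$ such that $s_{k+1}=(hg_k\inv,\sigma\inv)t_{k+1}$ is in $I$. Put $g_{k+1}=g_kh\inv$.
\end{itemize}
The closed sets $S_k=g_kC_{s_k}=C_{t_k}g_k$ are decreasing. For $j,l\geq k$ we thus have $g_j\inv g_l\in C_{s_k}$ and $g_jg_l\inv\in C_{t_k}$. By (a), the sequence $(g_k)$ is Cauchy for the two-sided uniformity, which is complete in every Polish group. Its limit $g$ lies in every $S_k$, so $(g,\sigma)s_k=t_k$ for all $k$. As $\bigcup_kc_{s_k}=\bigcup_kc_{t_k}=c$, we conclude that $g\in G'$ and $\theta(g)=\sigma$.
\end{proof}

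\subsection{The case of a finite invariant measure}

We now come to the central argument of the paper.

\begin{prop}\label{prop: finite}
Theorem~\ref{thm: strict} holds for actions preserving a finite measure $\lambda$.
\end{prop}

\begin{proof}
For $H\in\HH$, let $K_H\subseteq\LL^2(X,\lambda)$ be the space of classes of $H$-invariant Borel functions. It is closed, as one sees by taking the upper limit of an almost everywhere convergent subsequence. We have $K_H\subseteq\operatorname{ran}P_H$ and $\pi(g)K_H=K_{g\cdot H}$, and we must show that $K_G=\operatorname{ran}P_G$.

Lemma~\ref{lem: hull}, applied to superlevel sets, gives
\begin{equation}\label{eq: descent}
K_L\cap\operatorname{ran}P_H=K_H\qquad\text{whenever $L\leq H$ are co-Lie.}
\end{equation}
Moreover, $\bigcup_HK_H$ is dense in $\LL^2(X,\lambda)$. Indeed, by Theorem~\ref{thm: BK}(a) we may view $X$ inside a compact metrizable $G$-space. A continuous function $f$ on that space is the uniform limit of the functions $x\mapsto\sup_{h\in H_n}f(hx)$, which are $H_n$-invariant and lower semicontinuous.

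Define a relation on $\HH$ by
\[
H\preceq C\iff P_M(K_{M\cap H})\subseteq K_M\ \text{ for every co-Lie subgroup }M\leq C.
\]
We will show that it is a disjointifying preorder. Proposition~\ref{prop: involve} then gives $H\preceq G$ for all $H\in\HH$. In particular $P_G(K_H)\subseteq K_G$ for all $H$, and $\operatorname{ran}P_G=K_G$ by density.

\paragraph{Step 1. The relation is a preorder satisfying (D1).}
It is clearly conjugation-invariant, and $C\leq H$ implies $H\preceq C$. Suppose that $L\preceq C$, and that either $H\preceq L$ or $H\preceq C$. In both cases, for every co-Lie $M\leq C$ we have
\[
P_M(K_{M\cap L\cap H})=P_MP_{M\cap L}(K_{M\cap L\cap H})\subseteq P_M(K_{M\cap L})\subseteq K_M.
\]
So $H\cap L\preceq C$. Since $K_{M\cap H}\subseteq K_{M\cap L\cap H}$, we also get $H\preceq C$. This proves both (D1) and transitivity.

\paragraph{Step 2. The relation satisfies (D2) and (D3).}
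Suppose that $H\npreceq C$. Pick a co-Lie $M\leq C$ and $\xi\in K_{M\cap H}$ such that $v=P_M\xi$ is not in $K_M$. We claim that for every $B\in\HH$,
\begin{equation}\label{eq: notconv}
v\notin\overline{\operatorname{conv}}\,\{\pi(g)\xi\colon g\in M,\ g\cdot H\preceq B\}.
\end{equation}
Indeed, for such a $g$ we have $\pi(g)\xi\in K_{M\cap g\cdot H}\subseteq K_{M\cap B\cap g\cdot H}$, so $P_{M\cap B}\pi(g)\xi\in K_{M\cap B}$ by the definition of $g\cdot H\preceq B$. Thus $P_{M\cap B}$ maps the above closed convex hull into $K_{M\cap B}$. If $v$ belonged to it, we would get $v=P_{M\cap B}v\in K_{M\cap B}$, and then $v\in K_M$ by \eqref{eq: descent}. This proves the claim.

Comparing \eqref{eq: notconv} with \eqref{eq: AB}, we obtain (D2) at once.

Suppose now that (D3) fails for $H$ and $C$. By (D1) and conjugation invariance, any two of the groups $C\cap g\cdot H$, for $g\in M$, are then $\preceq$-comparable. Given $\varepsilon>0$, use \eqref{eq: AB} to find a finite convex combination $\eta=\sum_it_i\pi(g_i)\xi$ with $g_i\in M$ and $\norm{\eta-v}_2<\varepsilon$. Choose $j$ such that $C\cap g_j\cdot H$ is $\preceq$-greatest among the $C\cap g_i\cdot H$. Then $g_j\inv g_i\cdot H\preceq C\cap H$ for all $i$. Since $v$ is $M$-fixed,
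\[
\Big\lVert\sum_it_i\pi(g_j\inv g_i)\xi-v\Big\rVert_2=\norm{\eta-v}_2<\varepsilon.
\]
As $\varepsilon$ is arbitrary, this contradicts \eqref{eq: notconv} for $B=C\cap H$.
\end{proof}

\subsection{The general case}

A nonsingular action of $G$ need not have an equivalent finite invariant measure. However, small subgroups preserve finite measures on larger and larger parts of the space, and invariant hulls allow us to patch the resulting sets.

\begin{proof}[Proof of Theorem~\ref{thm: strict}]
All inclusions in this proof are up to $\lambda$-null sets. Let $\xi\in\LL^2(X,\lambda)$ be everywhere positive, and put $\xi_n=P_{H_n}\xi$. By \eqref{eq: AB} and the continuity of $\pi$, we have $\xi_n\to\xi$. The finite measure $\mu_n=(\sum_{k\leq n}\xi_k^2)\lambda$ is $H_n$-invariant. The set $B_n$ where its density is positive is almost $H_n$-invariant, and the $B_n$ increase to a conull set.

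Let $A$ be almost $G$-invariant. The group $H_n$ belongs to $\mathcal C$ and does not involve $\Sinf$. Applying Proposition~\ref{prop: finite} to its action on $(X,\mu_n)$, we get an $H_n$-invariant Borel set $A_n$ which agrees with $A$ almost everywhere on $B_n$.

For $m\leq n$, let $A_{m,n}=X\setminus[X\setminus A_n]_{H_m}$. This set is $H_m$-invariant, and it is the largest almost $H_m$-invariant subset of $A_n$. Therefore
\[
A\cap B_m\subseteq A_{m,n}\subseteq A_n\subseteq A\cup(X\setminus B_n).
\]
So the $H_m$-invariant Borel set $D_m=\bigcap_{n\geq m}A_{m,n}$ satisfies $A\cap B_m\subseteq D_m\subseteq A$. Since $A$ is almost $G$-invariant, we also have $D_m\subseteq[D_m]_G\subseteq A$. The invariant Borel set $\bigcup_m[D_m]_G$ thus agrees with $A$ almost everywhere.
\end{proof}

\section{Spatial actions of isometry groups}

\subsection{Existence of Radon embeddings}

The passage from invariant functions to $G$-continuous ones follows \cite{KS} and \cite[Sec.~4]{HLM}. The new point is that Theorem~\ref{thm: strict} lets us carry it out at every point of the space.

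Let $H\in\HH$, let $m$ be a left Haar measure on $N(H)/H$, and let $U$ be an open neighborhood of the identity in $G$. A \textbf{$U$-kernel} is a nonnegative continuous function $\delta$ on $N(H)/H$ of integral $1$, with compact support inside the image of $U\cap N(H)$. For a bounded $H$-invariant Borel function $u$, put
\[
\delta*u(x)=\int_{N(H)/H}\delta(q)u(q\inv x)\,dm(q).
\]
For all $g\in N(H)$ and all $x$, we have
\[
\abs{\delta*u(gx)-\delta*u(x)}\leq\sup\abs u\int_{N(H)/H}\abs{\delta(gq)-\delta(q)}\,dm(q).
\]
Since $N(H)$ is open, it follows that $\delta*u$ is $G$-continuous.

\begin{thm}\label{thm: radon}
If $G\in\mathcal C$ does not involve $\Sinf$, then every measure-preserving spatial $G$-action has a Radon embedding.
\end{thm}

\begin{proof}
We check condition (i) of Theorem~\ref{thmi: criterion}. Let $\xi\in\LL^2(X,\lambda)$ be everywhere positive. Since $P_{H_n}\xi\to\xi$, the sets $\{P_{H_n}\xi>1/k\}$ cover $X$ up to a null set. They have finite measure and are almost $H_n$-invariant. By Theorem~\ref{thm: strict} applied to $H_n$, each of them agrees almost everywhere with an $H_n$-invariant Borel set.

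It thus suffices to cover, up to a null set, an $H$-invariant Borel set $A$ of finite measure, where $H\in\HH$. Given $j\geq1$, choose $U$ such that $\lambda(gA\bigtriangleup A)\leq1/j$ for all $g\in U$. Let $\delta$ be a $U$-kernel and $f_j=\delta*\one_A$. By Fubini's theorem, $\norm{f_j-\one_A}_1\leq1/j$. As $f_j$ is $G$-continuous, there is an open neighborhood $V$ of the identity such that
\[
V\{f_j>1/2\}\subseteq\{f_j>1/4\}.
\]
The right-hand side has finite measure, so $\{f_j>1/2\}$ is tame. It covers $A$ except for a set of measure at most $2/j$, and we conclude by letting $j$ vary.
\end{proof}

\subsection{From boolean to spatial isomorphisms}

\begin{thm}\label{thm: mackey}
Suppose that $G\in\mathcal C$ does not involve $\Sinf$, and consider a nonsingular spatial $G$-action on $(X,\lambda)$. Every almost equivariant Borel map $\Phi$ from $X$ to a standard Borel $G$-space $Y$ agrees almost everywhere with an equivariant Borel map defined on an invariant conull Borel set. Moreover, every boolean isomorphism between nonsingular spatial $G$-actions agrees almost everywhere with a spatial isomorphism.
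\end{thm}

\begin{proof}
By Theorem~\ref{thm: BK}(a), we may view $Y$ as an invariant Borel subset of a compact metrizable $G$-space $K$.

\paragraph{Step 1. For $f\in C(K)$, the function $f\circ\Phi$ has a $G$-continuous version.}
Given $\varepsilon>0$, choose a symmetric open neighborhood $U$ of the identity such that $\abs{f(gy)-f(y)}\leq\varepsilon$ for all $g\in U$ and $y\in K$. Take $H\in\HH$ inside $U$, and let $f_H(y)=\sup_{h\in H}f(hy)$. The function $f_H\circ\Phi$ is almost $H$-invariant. By Theorem~\ref{thm: strict} applied to $H$, it agrees almost everywhere with a bounded $H$-invariant Borel function $u$. For each $g\in U$ and almost all $x$,
\[
\abs{u(g\inv x)-f(\Phi(x))}=\abs{f_H(g\inv\Phi(x))-f(\Phi(x))}\leq2\varepsilon.
\]
If $\delta$ is a $U$-kernel, Fubini's theorem gives $\abs{\delta*u-f\circ\Phi}\leq2\varepsilon$ almost everywhere.

We can thus find $G$-continuous functions $u_k$ with $\abs{u_k-f\circ\Phi}\leq2^{-k-1}$ almost everywhere. Let $w_k$ be $u_{k+1}-u_k$ truncated at $\pm2^{-k}$. Then $u_0+\sum_{k\geq 0}w_k$ is a uniformly convergent series of $G$-continuous functions, and its sum is the required version.

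\paragraph{Step 2. Building the equivariant map.}
Embed $K$ topologically in $\R^\N$. Applying Step 1 to the coordinates, we get a Borel map $\Psi:X\to\R^\N$ which equals $\Phi$ almost everywhere, and such that $g\mapsto\Psi(gx)$ is continuous for every $x$. Let $\Gamma$ be a countable dense subset of $G$. The Borel set
\[
X_0=\{x\in X\colon\Psi(x)\in Y\text{ and }\Psi(\gamma x)=\gamma\Psi(x)\text{ for all }\gamma\in\Gamma\}
\]
is conull. By continuity, $\Psi(gx)=g\Psi(x)$ for all $x\in X_0$ and all $g\in G$. This also shows that $X_0$ is invariant, and proves the first statement.

If $\Phi$ is a boolean isomorphism, extend it and its inverse to Borel maps on the whole spaces. We obtain equivariant versions $\Psi:X_0\to Y$ of $\Phi$ and $\Psi':Y_0\to X$ of $\Phi\inv$. The Borel set $\{x\in X_0\colon\Psi(x)\in Y_0,\ \Psi'(\Psi(x))=x\}$ is invariant and conull, and the restriction of $\Psi$ to it is a spatial isomorphism.
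\end{proof}

\subsection{Optimality}\label{sec: dichotomy}

\begin{proof}[Proof of Theorem~\ref{thmi: dichotomy}]
Belonging to $\mathcal C$ and not involving $\Sinf$ both pass to closed subgroups. So (1) implies (2) and (3) by Theorems~\ref{thm: radon} and~\ref{thm: mackey}.

Conversely, let $\theta:G'\to\Sinf$ be a continuous surjective homomorphism from a closed subgroup. It is open, as both groups are Polish. We pull back the example of \cite[Sec.~5.4]{HLM}. Let $X\subseteq\{0,1\}^\N$ be the set of sequences taking both values infinitely often, on which $G'$ acts by permuting coordinates through $\theta$. Let $\mu_n$ be the Bernoulli measure of parameter $p_n$, where the $p_n\in(0,1)$ are distinct and tend to $1/2$. By the law of large numbers, the $\mu_n$ are carried by disjoint Borel sets. So $\lambda=\sum_n\mu_n$ is $\sigma$-finite, and there is a measure-preserving boolean isomorphism between $(X,\lambda)$ and the disjoint union $\bigsqcup_n(X,\mu_n)$.

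The disjoint union is covered by countably many invariant sets of finite measure, which are tame. On the other hand, if $x\in X$ and $V$ is a neighborhood of the identity in $G'$, then $Vx$ contains the trace on $X$ of a cylinder around $x$, which has infinite $\lambda$-measure. So $(X,\lambda)$ has no nonempty tame set. Thus (2) fails by Theorem~\ref{thmi: criterion}, and (3) fails as well.
\end{proof}

\section{Banach spaces and Lévy groups}

Both remaining examples rest on the same feature of a Euclidean ball of radius $R$ in dimension $N$, when $\sqrt N\ll R\ll N$. Such a ball is almost invariant under each translation of length $1$, yet its $1$-neighborhood has a far larger volume.

\subsection{Construction of a translation-invariant measure}\label{sec: measure}

We use an infinite product of Lebesgue measures, a classical construction (see \cite{Yamasaki}). Given positive integers $(N_n)_{n\geq1}$, put
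\[
R_n=2^n\sqrt{N_n},\qquad Z=\prod_{n\geq1}\R^{N_n}.
\]
Let $B_n\subseteq\R^{N_n}$ be the closed Euclidean ball of radius $R_n$ around $0$. Let $\ell_n$ be the Lebesgue measure normalized by $\ell_n(B_n)=1$, and let $\nu_n$ be its restriction to $B_n$. For $k\geq0$, the measure
\[
\lambda_k=\ell_1\otimes\dots\otimes\ell_k\otimes\bigotimes_{n>k}\nu_n
\]
is carried by $Z_k=\{z\in Z\colon z_n\in B_n\text{ for all }n>k\}$, and it is the restriction of $\lambda_{k+1}$ to $Z_k$. So $\lambda=\sup_k\lambda_k$ is an atomless $\sigma$-finite measure, carried by $\bigcup_kZ_k$.

\begin{lem}\label{lem: invariant}
The measure $\lambda$ is invariant under translation by every $v\in Z$ such that $\sup_n\abs{v_n}<+\infty$.
\end{lem}

\begin{proof}
If $\omega_N$ is the volume of the unit ball of $\R^N$, then
\[
\frac{\omega_N}{\omega_{N-1}}=\int_{-1}^1(1-t^2)^{\frac{N-1}2}dt\geq\frac2{\sqrt N}\Big(1-\frac1N\Big)^{\frac{N-1}2}\geq\frac1{\sqrt N}.
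\]
Each line parallel to $v_n$ meets $B_n\setminus(B_n-v_n)$ in a set of length at most $\abs{v_n}$. Hence
\[
\nu_n\big(B_n\setminus(B_n-v_n)\big)\leq\abs{v_n}\frac{\sqrt{N_n}}{R_n}=2^{-n}\abs{v_n}.
\]
By the Borel--Cantelli lemma, the sets
\[
D_k(v)=\{z\in Z\colon z_n\in B_n\cap(B_n-v_n)\text{ for all }n>k\}
\]
increase to a conull set, and so do the sets $D_k(-v)$. The restriction of $\lambda$ to $D_k(v)$ is the product of $\ell_1,\dots,\ell_k$ and of the restrictions of the $\ell_n$ to $B_n\cap(B_n-v_n)$ for $n>k$. Translation by $v$ takes it, factor by factor, to the restriction of $\lambda$ to $D_k(-v)$. We conclude by letting $k\to+\infty$.
\end{proof}

\subsection{Actions of Banach spaces}

By Theorem~\ref{thmi: criterion}, the following statement implies Theorem~\ref{thmi: banach}.

\begin{thm}\label{thm: banach}
Every infinite-dimensional separable real Banach space $E$ has a measure-preserving spatial action, for a nonzero measure, in which all orbits and all tame sets are null.
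\end{thm}

\begin{proof}
Take $N_n=16^n$, so that $R_n=8^n$. By Dvoretzky's theorem \cite{Dvoretzky}, there are linear maps $T_n:\R^{N_n}\to E^*$ with $\abs y/2\leq\norm{T_ny}\leq\abs y$ for all $y$. Define $q_n:E\to\R^{N_n}$ by $\langle q_n(v),y\rangle=(T_ny)(v)$. Then $\norm{q_n}\leq1$, so by Lemma~\ref{lem: invariant} the continuous action $v\cdot z=z+(q_n(v))_n$ preserves $\lambda$. The image of $z$ under the ball of radius $r$ of $E$ lies in a product of balls of radius $r$, which is null since $(r/R_n)^{N_n}\to0$. So all orbits are null.

The image of the unit ball under $q_n$ is convex, with support function $y\mapsto\norm{T_ny}$. It therefore contains the open ball of radius $1/2$, and every $y$ with $\abs y\leq1$ has a preimage of norm at most $3$. Choose such preimages on a fine finite net, and correct them by a linear right inverse of $q_n$. This gives a Borel map $s_n$ from the unit ball of $\R^{N_n}$ to $E$ with $q_n(s_n(y))=y$ and $\norm{s_n(y)}\leq4$.

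Let $A$ be a Borel set of positive measure, and let $V\subseteq E$ be the closed ball of radius $4\varepsilon>0$. We show that $\lambda(V\cdot A)=+\infty$. We may assume that $A\subseteq Z_k$ for some $k$. For $n>k$, define
\[
S_n(z)=\big(\varepsilon s_n(z_n/R_n)\big)\cdot z\qquad(z\in A).
\]
This injective Borel map multiplies $z_n$ by $1+\varepsilon/R_n$, and translates the other coordinates by a bounded sequence which only depends on $z_n$. We can write $\lambda=\ell_n\otimes\lambda'$, where $\lambda'$ is a $\sigma$-finite measure on the other coordinates. By Lemma~\ref{lem: invariant}, $\lambda'$ is invariant under bounded sequences. Fubini's theorem now yields
\[
\lambda(V\cdot A)\geq\lambda(S_n(A))=\Big(1+\frac\varepsilon{R_n}\Big)^{N_n}\lambda(A)\geq\varepsilon2^n\lambda(A).
\]
Since $n$ is arbitrarily large, $A$ is not tame.
\end{proof}

\subsection{A free spatial action of a Lévy group}

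Let $G$ be a Polish group with a compatible right-invariant metric. It is a \textbf{Lévy group} if it has an increasing sequence of compact subgroups $K_n$ with dense union, whose Haar probability measures $m_n$ concentrate in the following sense: if $A_n\subseteq K_n$ are Borel and $\liminf m_n(A_n)>0$, then for every $\varepsilon>0$ the $m_n$-measure of the $\varepsilon$-neighborhood of $A_n$ tends to $1$.

Quotients of normed spaces by discrete subgroups were used by Banaszczyk \cite{Banaszczyk} to produce groups without unitary representations. We build a quotient of this type out of lattices which are sparse and have sparse duals. The first property leaves room for the measure of Section~\ref{sec: measure}, and the second gives concentration.

For a full-rank lattice $L$ in a Euclidean space, let $\rho(L)$ be the smallest length of a nonzero vector of $L$, and let $L^*=\{w\colon\langle w,L\rangle\subseteq\Z\}$ be the dual lattice. We need the following consequence of the Conway--Thompson theorem.

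\begin{thm}[{see \cite[Ch.~II, Thm.~9.5]{MH}}]\label{thm: CT}
There is $c>0$ such that every $\R^N$ contains a lattice $L$ with $L^*=L$ and $\rho(L)\geq c\sqrt N$.
\end{thm}

\begin{thm}\label{thm: levy}
There is a discrete subgroup $\Lambda$ of the real Hilbert space $\ell^2$ such that $G=\ell^2/\Lambda$ is a Lévy group and has a free spatial action preserving an atomless infinite $\sigma$-finite measure, for which every almost invariant set is null or conull.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec: measure}, for dimensions $N_n$ which we now choose.

\paragraph{Step 1. Building the lattices.}
We construct inductively integers $N_n$, lattices $L_n\subseteq\R^{N_n}$, and lattices $\Lambda_n$ in $E_n=\R^{N_1}\oplus\dots\oplus\R^{N_n}$, starting from $E_0=\Lambda_0=\{0\}$, such that for all $n\geq1$:
\begin{enumerate}[(a)]
\item $\Lambda_n\cap E_{n-1}=\Lambda_{n-1}$, and the projection of $\Lambda_n$ to $\R^{N_n}$ is $L_n$;
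\item $\rho(L_n)\geq5R_n$;
\item $\rho(\Lambda_n^*)\geq n$.
\end{enumerate}
Let $L_n$ be the lattice of Theorem~\ref{thm: CT} in dimension $N_n$, dilated by $5\cdot2^n/c$. Then (b) holds, and $\rho(L_n^*)\geq c^2\sqrt{N_n}/(5\cdot2^n)$. We take $N_n\geq\dim E_{n-1}$ so large that $\rho(L_n^*)\geq n^2+n$. Fix a linear isometric embedding $J:E_{n-1}\to\R^{N_n}$, with adjoint $J^*$, and put
\[
\Lambda_n=\{(a-nJ^*l,\ l)\colon a\in\Lambda_{n-1},\ l\in L_n\}.
\]
This lattice satisfies (a), and its dual is
\[
\Lambda_n^*=\{(u,w)\colon u\in\Lambda_{n-1}^*,\ w-nJu\in L_n^*\}.
\]
Suppose that $(u,w)\in\Lambda_n^*$ has length less than $n$. Then $\abs{w-nJu}<n+n^2$, so $w=nJu$. Hence $\abs u=\abs w/n<1$, which forces $u=0$, by (c) at the previous stage or because $E_0=\{0\}$. So $w=0$ as well, and (c) holds.

Identify $\ell^2$ with the Hilbert sum of the $\R^{N_n}$, viewed inside $Z$, and let $\Lambda=\bigcup_n\Lambda_n$. By (a), if the last nonzero coordinate of an element of $\Lambda$ has index $n$, then this coordinate lies in $L_n$. By (b), $\Lambda$ is discrete, hence closed. We endow the Polish group $G=\ell^2/\Lambda$ with the quotient metric.

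\paragraph{Step 2. The group $G$ is a Lévy group.}
The images $K_n\cong E_n/\Lambda_n$ of the spaces $E_n$ form an increasing sequence of tori with dense union. A $1$-Lipschitz function $f$ on $K_n$ lifts to a $1$-Lipschitz $\Lambda_n$-periodic function on $E_n$. By Parseval's identity and (c),
\[
\operatorname{Var}_{m_n}(f)=\sum_{w\in\Lambda_n^*\setminus\{0\}}\lvert\widehat f(w)\rvert^2\leq\frac1{4\pi^2n^2}\int_{K_n}\abs{\nabla f}^2dm_n\leq\frac1{4\pi^2n^2}.
\]
Let $A\subseteq K_n$ have measure $a>0$, and let $b$ be the measure of the complement of its $\varepsilon$-neighborhood. The function $\min(d(\cdot,A),\varepsilon)$ has variance at least $ab\varepsilon^2$. So $b\leq(4\pi^2n^2\varepsilon^2a)\inv$, which proves concentration.

\paragraph{Step 3. Defining the action.}
The Borel set
\[
Z'=\{z\in Z\colon\sup\nolimits_n(\abs{z_n}-R_n)<+\infty\}
\]
is conull and invariant under translations by $\ell^2$. By (b), the ball $2B_n$ injects into $\R^{N_n}/L_n$. So it is contained in a Borel set $Q_n$ which meets every coset of $L_n$ exactly once. Put $X=Z'\cap\prod_nQ_n$.

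We claim that every $\Lambda$-orbit in $Z'$ meets $X$ exactly once. If $z\in Z'$, then since $R_n\to+\infty$ there is $k$ such that $z_n\in Q_n$ for all $n>k$. By (a), we can then add successively elements of $\Lambda_k,\Lambda_{k-1},\dots,\Lambda_1$ so as to bring the coordinates of index $k,k-1,\dots,1$ into $Q_k,Q_{k-1},\dots,Q_1$. For uniqueness, suppose that two distinct points of $X$ differ by an element of $\Lambda$. At the last index $n$ where they differ, their coordinates are distinct elements of $Q_n$ in the same coset of $L_n$, which is impossible.

Let $r:Z'\to X$ send each point to the representative of its $\Lambda$-orbit. This map is Borel as $\Lambda$ is countable. The formula
\[
(v+\Lambda)\cdot x=r(x+v)
\]
defines an action of $G$ on $X$, which is Borel because $\ell^2\to G$ has a Borel section. It is free, since $r(x+v)=x$ implies $v\in\Lambda$. Each element of $G$ acts by a bijection which, on each piece of a countable Borel partition, is a translation by an element of $\ell^2$. By Lemma~\ref{lem: invariant}, it preserves the restriction of $\lambda$ to $X$. This restriction is atomless and $\sigma$-finite. It is infinite because $\lambda(X)\geq\prod_{n\leq k}\ell_n(Q_n)\geq2^k$ for all $k$.

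\paragraph{Step 4. Ergodicity.}
If $A\subseteq X$ is almost $G$-invariant, then $A'=A+\Lambda$ is almost invariant under $\ell^2$, and in particular under each $E_k$. By Fubini's theorem, on $Z_k$ the function $\one_{A'}$ agrees almost everywhere with a function of $(z_n)_{n>k}$. By Kolmogorov's zero-one law, it is almost everywhere constant on the probability space $Z_0$. It is then almost everywhere equal to the same constant on every $Z_k$. So $A'$ is null or conull in $Z$, and $A=A'\cap X$ is null or conull in $X$.
\end{proof}

\begin{rem}
Replacing $\lambda$ by an equivalent probability measure on $X$, we obtain a free nonsingular Borel action of a Lévy group on a standard probability space. The answer to \cite[Question~1.2]{GTW} is thus positive. By \cite[Thm.~5]{AR}, the action of Theorem~\ref{thm: levy} has no Radon embedding, and by the main theorem of \cite{AP}, the Lévy group $\ell^2/\Lambda$ is not locally Wasserstein.
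\end{rem}

\begin{thebibliography}{GTW05}

\bibitem[All23]{Allison} S.~Allison. Classification strength of Polish groups: involving $S_\infty$. arXiv:2304.00139.

\bibitem[AP26]{AP} N.~Avraham-Re'em and G.~Peterzil. Wasserstein stability and the nonsingular Borel lifting problem. arXiv:2606.03721.

\bibitem[AR24]{AR} N.~Avraham-Re'em and E.~Roy. Poissonian actions of Polish groups. arXiv:2403.19567.

\bibitem[Ban91]{Banaszczyk} W.~Banaszczyk. \emph{Additive Subgroups of Topological Vector Spaces}. Lecture Notes in Math. 1466, Springer, 1991.

\bibitem[BK96]{BK} H.~Becker and A.~S.~Kechris. \emph{The Descriptive Set Theory of Polish Group Actions}. London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

\bibitem[Dvo61]{Dvoretzky} A.~Dvoretzky. Some results on convex bodies and Banach spaces. In \emph{Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960)}, 123--160, 1961.

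\bibitem[Gao98]{Gao} S.~Gao. On automorphism groups of countable structures. \emph{J. Symbolic Logic} 63 (1998), 891--896.

\bibitem[GK03]{GK} S.~Gao and A.~S.~Kechris. On the classification of Polish metric spaces up to isometry. \emph{Mem. Amer. Math. Soc.} 161 (2003), no.~766.

\bibitem[GTW05]{GTW} E.~Glasner, B.~Tsirelson and B.~Weiss. The automorphism group of the Gaussian measure cannot act pointwise. \emph{Israel J. Math.} 148 (2005), 305--329.

\bibitem[GW05]{GW} E.~Glasner and B.~Weiss. Spatial and non-spatial actions of Polish groups. \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1521--1538.

\bibitem[GH14]{GH} R.~Grigorchuk and P.~de la Harpe. Amenability and ergodic properties of topological groups: from Bogolyubov onwards. arXiv:1404.7030.

\bibitem[HLM24]{HLM} F.~Hoareau and F.~Le Maître. Spatial models for boolean actions in the infinite measure-preserving setup. arXiv:2406.02401.

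\bibitem[Kec95]{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Grad. Texts in Math. 156, Springer, 1995.

\bibitem[KS11]{KS} A.~Kwiatkowska and S.~Solecki. Spatial models of Boolean actions and groups of isometries. \emph{Ergodic Theory Dynam. Systems} 31 (2011), 405--421.

\bibitem[Mac62]{Mackey} G.~W.~Mackey. Point realizations of transformation groups. \emph{Illinois J. Math.} 6 (1962), 327--335.

\bibitem[MH73]{MH} J.~Milnor and D.~Husemoller. \emph{Symmetric Bilinear Forms}. Springer, 1973.

\bibitem[Tao14]{Tao} T.~Tao. \emph{Hilbert's Fifth Problem and Related Topics}. Grad. Stud. Math. 153, Amer. Math. Soc., 2014.

\bibitem[Yam85]{Yamasaki} Y.~Yamasaki. \emph{Measures on Infinite Dimensional Spaces}. World Scientific, 1985.

\end{thebibliography}

\end{document}
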